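\documentclass{article}

\title{A short proof that Markov chains with\\ exponential return times are finitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\iid}{i.i.d.}

\begin{document}

\maketitle

\begin{abstract}
Angel and Spinka proved that a stationary ergodic countable-state Markov chain with exponential return times is a finitary factor of an \iid\ process, with exponential tails for the coding window. We give a short elementary proof. The key step is to stop the chain at its starting state, at a time distributed exactly as the gap between occurrences of the word $0\cdots01$ in a sequence of biased coin tosses.
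\end{abstract}

\section{Introduction}

A finitary coding generates a stationary process from independent and identically distributed (\iid) variables, in such a way that each output can be read from finitely many inputs. This note gives a direct construction of such a coding for Markov chains.

We say that $X=(X_n)_{n\in\Z}$ is a \textbf{factor} of $Y=(Y_n)_{n\in\Z}$ if it has the law of $\Phi(Y)$ for a measurable map $\Phi$ that commutes with the shift. Let $\cF_n:=\sigma(Y_{-n},\dots,Y_n)$. A \textbf{coding window} is an almost surely finite stopping time $R$ for $(\cF_n)_{n\ge0}$ such that $\Phi(Y)_0$ is $\cF_R$-measurable. A factor that has a coding window is \textbf{finitary}.

By an \textbf{ergodic} Markov chain we mean an irreducible, aperiodic, positive recurrent one. A random variable $T$ has \textbf{exponential tails} if $\P(T>n)=O(e^{-cn})$ for some $c>0$. A chain has \textbf{exponential return times} if, started from some state, its first return time to that state has exponential tails. Our aim is a new proof of the following theorem.

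\begin{thm}[Angel and Spinka \cite{AS}]\label{thm:chain}
Every stationary ergodic countable-state Markov chain $M=(M_n)_{n\in\Z}$ with exponential return times is a finitary factor of an \iid\ process, and the coding window can be taken to have exponential tails.
\end{thm}

A \textbf{renewal process} is a random element of $\{0,1\}^\Z$ whose gaps between successive 1's are \iid\ Their common law is the \textbf{jump distribution}, which is \textbf{non-lattice} if its support has greatest common divisor 1. In \cite{AS}, Theorem~\ref{thm:chain} is deduced from the next result. Here the deduction goes the other way.

\begin{thm}[Angel and Spinka \cite{AS}]\label{thm:renewal}
The conclusion of Theorem~\ref{thm:chain} also holds for every stationary renewal process with a non-lattice jump distribution having exponential tails.
\end{thm}

\subsection{Prior results}

Rudolph \cite{Rudolph} showed that a finite-entropy chain as in Theorem~\ref{thm:chain} is finitarily isomorphic to an \iid\ process, with no estimate on the coding window. The proof of Angel and Spinka \cite{AS} has three stages. They thin the visits to a state independently, and show by complex analysis of a generating function that the resulting jump distribution is asymptotically geometric. This regularity allows them to code the thinned process by coupling from the past. Finally, they restore the deleted visits and then the excursions of the chain, and control the window by a lemma on compositions of factors. A continuous-time version, due to Spinka \cite{Spinka19}, also proceeds by regularizing the jump distribution.

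The closest argument to ours is Spinka's proof \cite{Spinka25} of Rudolph's theorem. It starts from the same generating function lemma, and uses the resulting regularity to select a set of renewal times distributed as the occurrences of $0\cdots01$ in an \iid\ sequence. The idea of matching a chain to such markers goes back to Akcoglu, del Junco and Rahe \cite{AJR} and to Keane and Smorodinsky \cite{KS}.

We take the markers from these works, and we fill the blocks between them independently given their lengths, as in \cite{AS}. What is new is that the match is made in one step, for the original chain, by a short induction. This removes the regularization and the complex analysis behind it, as well as coupling from the past and the composition of factors. The stopping rule in the induction is of a classical kind. It is Rost's filling scheme \cite{Rost} for the space-time chain, and a similar recursion solves the discrete inverse first-passage problem (see \cite[Section~4]{EJ}). Our task is to show that it never runs short of mass.

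No result from these papers is used below. About irreducible chains we need only the strong Markov property, the uniqueness of the stationary distribution, and the fact that an aperiodic state can be revisited at any sufficiently large time.

\subsection{Outline}

Let $M$ be as in Theorem~\ref{thm:chain}, with state space $S$ and transition matrix $p$. Fix a state $s$ whose return time has exponential tails, and let $Z=(Z_n)_{n\ge0}$ be the chain started at $s$. Let $V_1,V_2,\dots$ be \iid\ uniform on $(0,1)$ and independent of $Z$. A \textbf{randomized stopping time} is a stopping time for the filtration generated by $(Z_n,V_n)_{n\ge1}$. Note that $Z$ has the strong Markov property in this filtration.

The proof rests on one lemma. It says that we may prescribe the law of a time at which $Z$ is back at $s$, provided that we wait a while and then stop at a slow rate.

\begin{lemma}\label{lem:stop}
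There exist an integer $d\ge2$ and $\eps\in(0,1)$ with the following property. If $L$ is an integer-valued random variable such that
\begin{equation}\label{eq:L}
L\ge d \qquad\text{and}\qquad \P(L=n)\le\eps\,\P(L\ge n)\quad\text{for all }n,
\end{equation}
then there is a randomized stopping time $\tau$ with the same law as $L$ such that $Z_\tau=s$ almost surely.
\end{lemma}

We apply this with $L$ the gap between markers in an \iid\ sequence of bits. Independent copies of the path $(Z_0,\dots,Z_{\tau-1})$ then fit exactly between the markers, and they join up to form the Markov chain.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:chain}}

Take $d$ and $\eps$ from Lemma~\ref{lem:stop}. The \iid\ process is $Y_i=(B_i,U_i)$, $i\in\Z$, where $B_i$ is Bernoulli$(\eps)$, $U_i$ is uniform on $(0,1)$, and all these variables are independent. Call $i$ a \textbf{marker} if
\[ (B_{i-d+1},\dots,B_{i-1},B_i)=(0,\dots,0,1). \]
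The multiples of $d$ are markers independently of one another, each with probability $\theta:=\eps(1-\eps)^{d-1}$. In particular, the set of markers is almost surely unbounded in both directions.

\paragraph{The factor.}
Given $B_0=1$, there is no marker in $[1,d-1]$, and the positive markers are determined by $B_1,B_2,\dots$. Let $L$ be the first positive marker under this conditioning. Then $L\ge d$. Moreover, the event $\{L\ge n\}$ depends only on $B_1,\dots,B_{n-1}$, while $L=n$ also requires $B_n=1$. Thus \eqref{eq:L} holds. Let $\tau$ be given by the lemma, and put
\[ W:=(Z_0,\dots,Z_{\tau-1}). \]
For each $\ell$ in the support of $L$, choose a measurable map $f_\ell$ from $(0,1)$ to the countable set $S^\ell$ that carries the uniform law to the law of $W$ given $\tau=\ell$. Define a process $M'$ by setting, for every two consecutive markers $a<b$,
\[ (M'_a,\dots,M'_{b-1}):=f_{b-a}(U_a). \]
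This rule commutes with the shift, so $M'$ is a factor of $Y$ and is stationary.

\paragraph{The law.}
Fix $j\in\Z$ and let $a_0<a_1<\cdots$ be the markers in $[j,\infty)$. Each is a stopping time for the bits, read from left to right, at which the bit is 1. Hence the gaps $a_{i+1}-a_i$ are independent copies of $L$, independent of $a_0$. The variables $U_{a_i}$ are \iid\ uniform and independent of the bits. Since $L$ and $\tau$ have the same law, the words written from $a_0$ onward are independent copies of $W$, independent of $a_0$.

Since $Z_\tau=s$, the strong Markov property shows that $W$ followed by an independent copy of $Z$ has the law of $Z$. By iteration, so does an infinite concatenation of independent copies of $W$. Therefore $(M'_{a_0+n})_{n\ge0}$ is a copy of $Z$ independent of $a_0$. Conditioning on $a_0$, we get for any states $x_0,\dots,x_k$,
\[ \P(a_0\le0,\ M'_0=x_0,\dots,M'_k=x_k)=\P(a_0\le0,\ M'_0=x_0)\prod_{i=1}^k p(x_{i-1},x_i). \]
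As $j\to-\infty$ we have $\P(a_0\le0)\to1$. So $M'$ is a stationary Markov chain with transition matrix $p$. By uniqueness of the stationary distribution, it has the law of $M$.

\paragraph{The window.}
Let $R$ be the least $n\ge d$ such that both $[d-n,0]$ and $[1,n]$ contain a marker. The markers in these intervals are determined by $B_{-n},\dots,B_n$, so $R$ is a stopping time for $(\cF_n)$. The consecutive markers $a\le0<b$ and the value $U_a$ are $\cF_R$-measurable, and hence so is $M'_0$. When $n=kd$, each of the two intervals contains $k$ multiples of $d$. Thus
\[ \P(R>kd)\le2(1-\theta)^k\qquad\text{for all }k\ge1, \]
and $R$ is a coding window with exponential tails.
\qed

\subsection{Proof of Theorem~\ref{thm:renewal}}

Let $X$ be the renewal process. Its age $A_n:=\min\{k\ge0:X_{n-k}=1\}$ is a stationary Markov chain, irreducible on its support, whose return time to 0 has the jump distribution of $X$. So $A$ is ergodic with exponential return times, and Theorem~\ref{thm:chain} applies to it. Since $X_n=\1_{\{A_n=0\}}$, the same coding window serves for $X$.
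\qed

\subsection{Proof of Lemma~\ref{lem:stop}}

Let $T$ be the first return time of $Z$ to $s$, and fix $r>1$ with $\sum_{k\ge0}r^k\,\P(T>k)<\infty$. By dominated convergence and aperiodicity, we may fix $m\ge1$ so large that
\begin{equation}\label{eq:m}
\sum_{k\ge0}r^k\,\P(T>k+m)\le\frac12
\qquad\text{and}\qquad
\delta:=\min_{m\le j<2m}\P(Z_j=s)>0.
\end{equation}
Set $d:=2m$ and $\eps:=\min\{1-\frac1r,\frac{\delta}{2d}\}$. If $L$ satisfies \eqref{eq:L}, then $\P(L>i)\ge(1-\eps)\,\P(L>i-1)$ for every $i$. Iterating this bound, and separately summing the bound in \eqref{eq:L}, we get for all integers $t,k\ge0$,
\begin{align}
\P(L>t-k)&\le r^k\,\P(L>t),\label{eq:back}\\
\P(t<L\le t+d)&\le d\eps\,\P(L>t)\le\tfrac\delta2\,\P(L>t).\label{eq:forward}
\end{align}

We take
\[ \tau:=\inf\{n\ge1: Z_n=s\text{ and }V_n\le c_n\}, \]
where the constants $c_n\in[0,1]$ are chosen one at a time so that $\P(\tau=n)=\P(L=n)$. Once this is done, $\tau$ has the law of $L$, so it is almost surely finite and $Z_\tau=s$.

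For $n<d$, put $c_n:=0$. Now let $n\ge d$, and suppose that $c_1,\dots,c_{n-1}$ have been chosen so that $\P(\tau=i)=\P(L=i)$, and hence $\P(\tau>i)=\P(L>i)$, for all $i<n$. The event $\{\tau\ge n\}$ involves only these constants, and $\P(\tau=n)=c_n\,\P(\tau\ge n,\,Z_n=s)$. So a suitable $c_n$ exists provided that
\begin{equation}\label{eq:goal}
\P(\tau\ge n,\ Z_n=s)\ge\P(L=n).
\end{equation}

To prove this, let $t:=n-d$ and $\sigma:=\min\{i>t:Z_i=s\}$. Suppose that $\tau>t$ and $\sigma>t+m$, and let $t-k$ be the last visit to $s$ in $[0,t]$. Then $\tau>t-k$, and the excursion from $s$ that starts at time $t-k$ lasts more than $k+m$ steps. A union bound over $k$ and the Markov property at the fixed times $t-k$ give
\[ \P(\tau>t,\ \sigma>t+m)\le\sum_{k=0}^{t}\P(\tau>t-k)\,\P(T>k+m)\le\tfrac12\,\P(L>t), \]
where the last step uses the induction hypothesis, \eqref{eq:back} and \eqref{eq:m}. As $\P(\tau>t)=\P(L>t)$, it follows that $\P(\tau>t,\ \sigma\le t+m)\ge\frac12\P(L>t)$. On this last event, $m\le n-\sigma<2m$. So the strong Markov property at $\sigma$, followed by \eqref{eq:forward}, gives
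\[ \P(\tau>t,\ Z_n=s)\ge\tfrac\delta2\,\P(L>t)\ge\P(t<L\le n). \]
Using the induction hypothesis once more,
\begin{align*}
\P(\tau\ge n,\ Z_n=s)&\ge\P(\tau>t,\ Z_n=s)-\P(t<\tau<n)\\
&\ge\P(t<L\le n)-\P(t<L<n)=\P(L=n).
\end{align*}
This is \eqref{eq:goal}.
\qed

\section{Open problems}

Like the construction in \cite{AS}, ours uses uniform random variables, so its source has infinite entropy. The bits $B_i$ can be given arbitrarily small entropy, since Lemma~\ref{lem:stop} remains true when $\eps$ is decreased, but we make no attempt to economize on the $U_i$. In particular, the argument does not address the following question.

\begin{question}[Angel and Spinka \cite{AS}]
In Theorem~\ref{thm:chain}, can the \iid\ process be chosen to have the same entropy as $M$, while keeping exponential tails for the coding window?
\end{question}

\end{document}
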